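\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\bk{\mathbf{k}}
\def\bl{\mathbf{l}}
\def\Per{\mathcal{P}}

\begin{document}

\title[Lower bounds in high dimensions]{Lower bounds for centered maximal operators over convex bodies in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_K$ be the centered Hardy-Littlewood maximal operator of a symmetric convex body $K\subset\R^d$. We prove that, for large $d$ and every $K$, the lower bound $\|M_Kf\|_p\ge(1+\varepsilon)\|f\|_p$ holds when $1<p<d/(d-2)$ and fails when $p\ge 1+(\log d)^{12}/d$. The critical exponent equals $d/(d-2)$ only for ellipsoids. For cubes, the bound fails on an interval of exponents for which $M_K$ has no nonzero fixed point.
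\end{abstract}

\maketitle

\section{Introduction}

Given an origin-symmetric convex body $K\subset\R^d$, the centered maximal function of a locally integrable $f$ is
\[
M_Kf(x)=\sup_{r>0}\frac1{|rK|}\int_{x+rK}|f(y)|\,dy .
\]
Since $M_Kf\ge|f|$ a.e., one may ask for which $1<p<\infty$ there is an $\varepsilon=\varepsilon(p,K)>0$ such that
\begin{equation}\label{lerner}
\|M_Kf\|_p\ge(1+\varepsilon)\|f\|_p\quad\text{for all }f\in L^p(\R^d).
\end{equation}

Lerner \cite{Le} raised this question for the uncentered operator. In that case Ivanisvili, Jaye and Nazarov \cite{IJN} gave a positive answer for all $p$, $d$ and $K$. For the centered operator on the line, (\ref{lerner}) was proved by Ivanisvili and Zbarsky \cite{IZ} for $p<2$, and for all $p$ by P\'erez L\'azaro \cite{PL} and by Zbarsky \cite{Zb}, who also settled the planar case.

For $d\ge3$ the answer depends on $p$. Inequality (\ref{lerner}) is true for $p$ near $1$ \cite{IZ,Zb}. On the other hand, Korry \cite{Ko} showed that the operator of the Euclidean ball has nonzero fixed points in $L^p$ exactly when $p>d/(d-2)$. Zbarsky \cite{Zb} asked for the values of
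\begin{align*}
p_0(K)&=\sup\{q:\ (\ref{lerner})\text{ holds for all }1<p<q\},\\
q_0(K)&=\inf\{p:\ M_K\text{ has a nonzero fixed point in }L^p\}.
\end{align*}
Clearly $p_0\le q_0$. He proved that $q_0(K)\ge d/(d-2)$, with strict inequality for generic $K$. This leaves open whether, in a given dimension, a suitable body could satisfy (\ref{lerner}) for every $p$, as happens on the line.

Our main result locates the critical exponent for all bodies at once, up to a logarithmic factor in $p-1$.

\begin{theorem}\label{main}
There is an absolute constant $d_0$ with the following property. If $d\ge d_0$ and $K\subset\R^d$ is any symmetric convex body, then
\[
\inf_{f\ne0}\frac{\|M_Kf\|_p}{\|f\|_p}=1\qquad\text{for every }p\ge1+\frac{(\log d)^{12}}{d}.
\]
Moreover,
\[
\frac2{d-2}\le p_0(K)-1\le\frac{(\log d)^{12}}d .
\]
\end{theorem}

Thus, for a fixed $p>1$, no body of high enough dimension satisfies (\ref{lerner}). The exponent $12$ has not been optimized, and we do not know whether the logarithm can be removed. The lower estimate is sharp, and we identify its equality case.

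\begin{theorem}\label{rigid}
Let $d\ge3$. Then $p_0(K)\ge d/(d-2)$, with equality if and only if $K$ is an ellipsoid.
\end{theorem}

In particular, only ellipsoids have $q_0(K)=d/(d-2)$, which answers \cite[Question 4]{Zb}. Both \cite{PL} and \cite{Zb} point out that (\ref{lerner}) does not follow from the absence of fixed points. We show that even the two critical exponents can differ.

\begin{theorem}\label{cube}
There are absolute constants $c,C>0$ such that, for $d\ge d_0$ and $K=[-1,1]^d$, inequality (\ref{lerner}) fails for all $p\ge1+C(\log d)/d$, while $M_K$ has no nonzero fixed point in $L^p$ for $1<p\le1+c(\log d)^2/d$.
\end{theorem}

Our approach to Theorem \ref{main} is to build almost fixed points by multiplying rescaled copies of one periodic function. The difficulty is that a supremum over $1\le r\le2$ can multiply the mass of a function by about $d$, and this loss must not accumulate under iteration. Lemma \ref{fine} provides a density for which polynomially many iterations cost only $e^{C\log^2d}$ in total. The reason is that, in the presence of a Gaussian factor, a convolution of dilates of $K$ is nearly determined by a few power sums of the radii. Averaging also lowers the height of the density by a factor $e^{d/(\log d)^C}$, and a random lattice turns these two facts into the periodic function we need.

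Multiscale supersolutions of elliptic equations appear in \cite{ASS,Mo}, and power sums are used in \cite{DP} to compare sums of indicators. Other borrowed ideas are credited where they occur.

\section{Definitions and lemmas}

Our statements are invariant under linear changes of variables. So we assume that a random vector $U$, uniformly distributed on $K$, has identity covariance. Then $|U|\le d+1$ \cite[Theorem 4.1]{KLS}. We write
\[
M=M_K,\qquad \mu_r=\frac{\chi_{rK}}{|rK|},\qquad \beta(r)=\min(1,r^2),\qquad\lambda=\log d,
\]
and $p'=p/(p-1)$. If $\nu$ is a probability measure on $sK$, for instance $\delta_0$, then
\begin{equation}\label{dom}
\mu_r\le(1+s/r)^d\,\mu_{r+s}*\nu .
\end{equation}
Tensors carry the Hilbert-Schmidt norm, and tori $\T=\R^d/\Lambda$ carry their Haar probability measure. Up to and including Lemma \ref{growth}, $d$ is large and $c,C$ denote positive absolute constants.

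\begin{definition}
A smooth function $g>0$ is \emph{$D$-regular} if $|\partial_\theta^kg|\le D^kg$ for all unit vectors $\theta$ and $1\le k\le4$. For $D\ge d+1$, a \emph{$D$-block} is a $D$-regular function $g$ which is periodic under a lattice having a fundamental domain of diameter at most $D$, and which satisfies
\begin{equation}\label{block}
\mu_r*g\le(1-\beta(r))\,g+\beta(r)\quad\text{for all }r>0.
\end{equation}
\end{definition}

The product of a $D_1$-regular and a $D_2$-regular function is $(D_1+D_2)$-regular. We fix the log-concave probability density
\[
\rho(x)=\mathrm{const}\cdot\exp\Big(-d\sqrt{1+d^{-9/10}|x|^2}\Big).
\]
By differentiation, $\rho$ is $d$-regular and $\partial_\theta^2\log\rho\ge-d^{1/10}$. By polar coordinates, its covariance is at most $Cd^{-1/10}I$.

\begin{lemma}\label{glue}
If some $D$-block satisfies $\|g\|_{L^p(\T)}\ge D^9$, then (\ref{lerner}) fails.
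\end{lemma}

\begin{proof}
Let $L=24D^4$, $g_j=g(L^j\cdot)$, $W_0=\rho$ and $W_j=W_{j-1}g_j$. Then $W_j$ is $2DL^j$-regular. We claim that, for $j\ge1$ and $t=L^jr\le2d$,
\begin{equation}\label{step}
\mu_r*W_j\le(1-\beta(t)/2)W_j+2\beta(t)W_{j-1},\qquad \mu_{L^{-j}}*W_j\le2W_{j-1}.
\end{equation}
Write $W=W_{j-1}$ and $\delta=t/(6D^2)$. By regularity, $|W(x+rU)-W(x)|\le\delta W(x)$. If $t\ge D^{-2}$, then $\delta\le\beta(t)/2$, and both inequalities follow from (\ref{block}). If $t<D^{-2}$, then $|g_j(x+rU)-g_j(x)|\le2D^2t\,g_j(x)$. Also $|\mu_r*W-W|\le\delta^2W$, by Taylor's formula and $\E U=0$. Hence
\[
\mu_r*W_j-W\,(\mu_r*g_j)\le(2D^2t\delta+\delta^2)W_j\le t^2W_j/2,
\]
and (\ref{block}) again gives the claim.

Let $b=1/(100L^2)$ and $f=\sum_{j=0}^nb^jW_j$. Fix $r>0$, put $\beta_j=\beta(L^jr)$, and let $k$ be the number of $j\in\{1,\dots,n\}$ with $L^jr<d$. For $j>k$ and $s\ge r$, (\ref{dom}) and (\ref{step}) give $\mu_s*W_j\le6\mu_{s+L^{-j}}*W_{j-1}$. Iterating,
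\[
\sum_{j>k}b^j\mu_r*W_j\le7b^{k+1}\sup_{r\le s\le2r}\mu_s*W_k .
\]
If $k=0$, the right side is at most $M\rho$. If $1\le k<n$, then $\beta_k\ge L^{-2}$, and by (\ref{step}) it is at most
\[
7b^{k+1}(W_k+8\beta_kW_{k-1})\le b^k\beta_k(W_k/4+W_{k-1}).
\]
Using (\ref{step}) for $1\le j\le k$, we obtain in all cases
\[
\mu_r*f\le2M\rho+\sum_{j=1}^kb^jW_j+\sum_{j=1}^kb^j\beta_j(3W_{j-1}-W_j/4).
\]
The last sum is at most $W_0$, because $3b\beta_{j+1}\le\beta_j/4$. Therefore $Mf\le f+2M\rho$.

On each period cell of $g_j$, the function $W_{j-1}$ varies by a factor of at most $2$. Thus
\[
\|f\|_p\ge b^n\|W_n\|_p\ge(bD^9/2)^n\|\rho\|_p\longrightarrow\infty,
\]
and $\|Mf\|_p/\|f\|_p\to1$ as $n\to\infty$.
\end{proof}

The next lemma is a bounded version of Fathi's higher-order Stein kernels \cite{Fa}. It relies on Klartag's isoperimetric inequality \cite{Kl}, in the form
\begin{equation}\label{cheeger}
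\E|\phi(U)-\E\phi(U)|\le C\sqrt{\log d}\;\E|\nabla\phi(U)|\quad\text{for smooth }\phi.
\end{equation}
A dimension-free bound is now available \cite{BKL}, but we do not need it.

\begin{lemma}\label{stein}
For each $m\ge1$ there are constant tensors $\kappa_1,\dots,\kappa_m$ and a tensor field $\tau$ on $K$, with $|\tau|\le(d+1)\lambda^m$, such that for smooth $\phi$
\[
\E\langle U,\nabla\phi(U)\rangle=\sum_{k=1}^m\E\langle\kappa_k,\nabla^k\phi(U)\rangle+\E\langle\tau(U),\nabla^{m+1}\phi(U)\rangle .
\]
\end{lemma}

\begin{proof}
Let $F$ be a smooth tensor field, evaluated at $U$. Apply (\ref{cheeger}) to its scalar product with a standard Gaussian tensor, and average. This gives $\E|F-\E F|\le\lambda\E|\nabla F|$. So, for a bounded field $\tau_k$ of order $k$, the functional $\nabla F\mapsto\E\langle\tau_k,F-\E F\rangle$ has norm at most $\lambda\|\tau_k\|_\infty$ on a subspace of $L^1$. By the Hahn-Banach theorem there is a field $\tau_{k+1}$ with
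\[
\|\tau_{k+1}\|_\infty\le\lambda\|\tau_k\|_\infty,\qquad\E\langle\tau_k,F\rangle=\E\langle\E\tau_k,F\rangle+\E\langle\tau_{k+1},\nabla F\rangle .
\]
Start with $\tau_1(u)=u$, and take $F=\nabla^k\phi$, $\kappa_k=\E\tau_k$ and $\tau=\tau_{m+1}$.
\end{proof}

\begin{definition}
Let $J=\{j\in\mathbb Z:d^{-5}\le2^j\le d^2\}$. For $j\in J$ and $f\ge0$, set
\[
w_j=\beta(2^j),\qquad M_jf=\sup_{2^j\le r\le2^{j+1}}\mu_r*f.
\]
For a vector $\bk=(k_j)_{j\in J}$ of nonnegative integers, let $V(\bk)=\sum_jk_jw_j$. Denoting the coordinate vectors by $e_j$, define
\[
M^{\mathbf 0}f=f,\qquad M^{\bk}f=\max_{j:\,k_j>0}M_jM^{\bk-e_j}f.
\]
\end{definition}

These operators are monotone and sublinear, and they preserve constants. They satisfy $M^{\bk}(\nu*f)\le\nu*M^{\bk}f$ for positive measures $\nu$. Since $\|M_j\delta_0\|_1=1+d\log2$, we have $\|M_jf\|_1\le d\|f\|_1$. Note also that $|J|\le C\lambda$, so at most $e^{C\lambda^2}$ vectors satisfy $V(\bk)\le\lambda$.

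Let $\gamma_t$ be the centered Gaussian density with covariance $tI$. The following lemma, on the iterates of $M_0$, is the main estimate.

\begin{lemma}\label{fine}
For each integer $1\le n\le d^{11}$ there is a log-concave probability density $\omega$, with covariance at most $2n\lambda^6I$ and with $\gamma_n$ as a convolution factor, such that
\[
\|M_0^k\omega\|_1\le e^{C\lambda^2}\quad\text{for }0\le k\le n.
\]
\end{lemma}

\begin{proof}
Put $m=\lceil13\lambda\rceil$, $H=64m^4n$, $t=n\lambda^6$ and $q=n\lambda^2$. For $y\in[1,2]^m$ let
\[
P_y=\gamma_t*\mu_{y_1}^{*H}*\dots*\mu_{y_m}^{*H}.
\]
We take $\omega=P_{y^0}$, where $y_i^0=\frac32+\frac12\cos\frac{(2i-1)\pi}{2m}$ are the Chebyshev nodes of $[1,2]$. Only the bound for the iterates needs proof.

Let $\delta=1/(dmH)$. For $0\le k\le n$, let $Y_k$ be the cube with center $y^0$ and half-side $\delta+4mk/H$, which is at most $1/(8m^3)$. The nodes are at distance at least $2/m^2$ from each other and $1/(4m^2)$ from the endpoints. So on $Y_n$ the coordinates stay in $[1,2]$ and keep their order, and the density of
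\[
d\nu=\prod_{i<j}|y_i-y_j|\,dy
\]
varies by a factor of at most $2^{m^2}$. The power sums $\sum_iy_i^l$, $1\le l\le m$, are coordinates on $Y_n$, and in these coordinates $\nu$ is a multiple of Lebesgue measure.

On $[1,2]$, a polynomial $\ell$ of degree less than $m$ satisfies $\|\ell\|_\infty\le2m\max_i|\ell(y_i^0)|$. By Markov's inequality, $\|\ell'\|_\infty\le2m^2\|\ell\|_\infty$. It follows that the Lagrange basis polynomials $\ell_i(\cdot\,;y)$ of any $y\in Y_n$ are bounded by $4m$ on $[1,2]$.

Given $r\in[1,2]$, $k<n$ and $y\in Y_k$, solve
\[
y_i'(s)=-\ell_i(s;y(s))/H\quad(1\le s\le r),\qquad y(r)=y,
\]
and put $\Phi_r(y)=y(1)$. The solution stays in $Y_{k+1}$. By Lagrange interpolation,
\begin{equation}\label{sums}
s^l+H\sum_iy_i(s)^l\quad\text{is independent of $s$ for }1\le l\le m.
\end{equation}
Thus $\Phi_r:Y_k\to Y_{k+1}$ is a translation of the power sums. It is injective and preserves $\nu$.

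Let $Z_s=\mu_s*P_{y(s)}$, and list its $mH+1$ radii as $r_a(s)$. Then $\sum_a|r_a'|\le1+4m^2$. Also $Z_s(x)=\E\gamma_t(x+X)$, where $X=\sum_ar_aU_a$ and the $U_a$ are independent copies of $U$. Differentiate in $s$ and apply Lemma \ref{stein} in each variable $U_a$. The term $\E\langle\kappa_l,\nabla^l\gamma_t(x+X)\rangle$ has coefficient $\sum_ar_a'r_a^{l-1}$, which vanishes by (\ref{sums}). Hence
\[
\partial_sZ_s(x)=\E\langle T,\nabla^{m+1}\gamma_t(x+X)\rangle,\qquad T=\sum_ar_a'r_a^m\tau(U_a).
\]
For a fixed $T$, the Hermite polynomial $\Xi=\langle T,\nabla^{m+1}\gamma_t\rangle/\gamma_t$ has norm at most $|T|\sqrt{(m+1)!}\,t^{-(m+1)/2}$ in $L^2(\gamma_t)$. By hypercontractivity \cite[Theorem 5.10]{Ja}, its $L^q(\gamma_t)$ norm is at most $q^{(m+1)/2}$ times as large. Since $(m+1)q/t\le(6\lambda)^{-2}$,
\[
\|\Xi\|_{L^q(\gamma_t)}\le(1+4m^2)(d+1)(2\lambda)^m(6\lambda)^{-m-1}\le\frac1{en}.
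\]
Now $(\Xi-1/n)_+\le|n\Xi|^q$. Integrating first in $x$, we get
\[
\|(\partial_sZ_s-Z_s/n)_+\|_1\le e^{-q}.
\]
Integration in $s$ then gives
\begin{equation}\label{move}
\mu_r*P_y\le e^{1/n}\big(\mu_1*P_{\Phi_r(y)}+E_{r,y}\big),\qquad E_{r,y}\ge0,\quad\|E_{r,y}\|_1\le e^{-q}.
\end{equation}

Let $Y^+=y^0+[0,\delta]^m$ and $F_k=e\,\nu(Y^+)^{-1}\int_{Y_k}P_y\,d\nu$. By (\ref{dom}), $\omega\le eP_y$ for $y\in Y^+$. Hence
\[
\omega\le F_0,\qquad\|F_k\|_1\le\|F_n\|_1\le e\,2^{m^2}\delta^{-m}\le e^{C\lambda^2}.
\]
Again by (\ref{dom}), restricting the radii in $M_0$ to multiples of $1/(dn)$ costs a factor $e^{1/n}$. For each such radius we integrate (\ref{move}) over $Y_k$, and we add up the errors. This yields
\[
M_0F_k\le e^{2/n}(\mu_1*F_{k+1}+E_k),\qquad\|E_k\|_1\le2dn\,e^{-q}\|F_n\|_1.
\]
Iterate this inequality, using $M_0(\mu_1*F)\le\mu_1*M_0F$ for the main term and $\|M_0E\|_1\le d\|E\|_1$ for the errors. We conclude that
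\[
\|M_0^k\omega\|_1\le e^2\big(1+2n^2d^{n+1}e^{-n\lambda^2}\big)\|F_n\|_1\le e^{C\lambda^2}.\qedhere
\]
\end{proof}

We also need a cruder bound, which replaces the suprema by fixed convolutions. Let $N=\lceil d^{7/10}\rceil$ and $\Gamma=\exp(d^{3/4})$. Let $\Pi(\bk)$ be the family of convolution products that have, for each $j\in J$, exactly $k_j$ factors among the kernels $\mu_{2^j(1+i/N)}$, $0\le i\le N$. We index these products by the multiplicities of the pairs $(j,i)$.

\begin{lemma}\label{crude}
The families $\Pi(\bk)$ with $V(\bk)\le\lambda$ have at most $\Gamma$ members in total. For these $\bk$,
\[
M^{\bk}\rho\le\Gamma\sum_{\pi\in\Pi(\bk)}\pi*\rho .
\]
\end{lemma}

\begin{proof}
The number of members is at most $(1+\lambda d^{10})^{(N+1)|J|}\le\Gamma$. Let $r=(1-\theta)a+\theta b$ lie between consecutive points $a<b$ of the $j$th grid. Then
\[
\mu_r*\rho\le\exp(d^{7/10}w_j)\,\big((1-\theta)\mu_a+\theta\mu_b\big)*\rho ,
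\]
where for $j>0$ we replace $\theta$ by $1$. For $j>0$ this follows from (\ref{dom}). For $j\le0$ it follows from $b-a=2^j/N$ and the convexity of
\[
r\mapsto\log\rho(x+rU)+d^{1/10}(d+1)^2r^2/2.
\]
Appending a given factor maps $\Pi(\bk-e_j)$ injectively into $\Pi(\bk)$. So induction gives the stated bound with the constant $\exp(d^{7/10}V(\bk))\le\Gamma$.
\end{proof}

\begin{remark}\label{facts}
The next proof uses the following known results. Here $h(\phi)=-\int\phi\log\phi$ is the entropy of a probability density.
\begin{enumerate}
\item[(a)] Gaussians maximize entropy for a given covariance. The entropy power and data processing inequalities \cite{CT} give
\begin{gather*}
e^{2h(\phi*\psi)/d}\ge e^{2h(\phi)/d}+e^{2h(\psi)/d},\\
h(\phi*\psi*\xi)-h(\phi*\psi)\le h(\psi*\xi)-h(\psi).
\end{gather*}
\item[(b)] By the slicing theorem of Klartag and Lehec \cite{KL}, $|K|^{1/d}\ge c$. With (a), a product $\pi=\mu_{r_1}*\dots*\mu_{r_l}$ satisfies $e^{2h(\pi)/d}\ge c\sum_i r_i^2$.
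\item[(c)] If $\phi$ is log-concave and $0\le\eta\le2$, then the set $\{\phi>e^{\eta d-h(\phi)}\}$ has $\phi$-measure at most $3e^{-\eta^2d/16}$ \cite[Theorem 1.2]{BM}. If $\phi$ is also even, then $\|\phi\|_\infty\le e^{d-h(\phi)}$. For the latter, integrate $\phi(tx)\ge\phi(x)^t\phi(0)^{1-t}$ and differentiate at $t=1$.
\item[(d)] For a lattice $\Lambda$ of covolume $\Theta$ and $F\ge0$, let $\Per F=\Theta\sum_{z\in\Lambda}F(\cdot+z)$. Its mean on $\T$ is $\|F\|_1$. Siegel's theorem \cite{Si} provides a random such lattice with $\E\sum_{z\ne0}F(z)=\|F\|_1/\Theta$ for all $F\ge0$. Applied to the autocorrelation of $F$, it gives
\begin{equation}\label{siegel}
\E\,\big\|\Per F-\|F\|_1\big\|_{L^2(\T)}^2=\Theta\|F\|_2^2 .
\end{equation}
\end{enumerate}
\end{remark}

\begin{lemma}\label{source}
There are an absolute constant $A$, a lattice $\Lambda$ with $\Lambda+2AK=\R^d$, and a bounded $\Lambda$-periodic function $S\ge0$ such that:
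\begin{enumerate}
\item $\|M^{\bk}S\|_{L^1(\T)}\le e^{C\lambda^3}$ if $V(\bk)\le A+1$;
\item $\|M^{\bk}S\|_\infty\le e^{C\lambda^3}$ if $A\le V(\bk)\le A+1$;
\item $\log\|\rho*S\|_{L^p(\T)}\ge c\,d\lambda^{-8}/p'$ for all $p>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=\lambda^{-8}$. If $w_j\le v$, let $\omega_j$ be the density of Lemma \ref{fine} with $n=\lceil v/w_j\rceil$, dilated by $2^j$. Its covariance is at most $4v\lambda^6I$. If $w_j>v$, let $\omega_j=\delta_0$. Let $\Omega$ be the convolution of $\rho$ and all the $\omega_j$. It is log-concave, has $\gamma_v$ as a factor, and has covariance at most $C\lambda^{-1}I$.

Let $\mathcal C$ be the set of $\bk$ such that $V(\bk)\ge v>V(\bk-e_j)$ for some $j$ with $k_j>0$. Suppose that $V(\bk)<v$ or $\bk\in\mathcal C$. Then $k_j\le\lceil v/w_j\rceil$ whenever $w_j\le v$, and the other coordinates add up to at most $1$. By induction, $M^{\bk}\Omega$ is bounded by the convolution of $\rho$ and all the $M_j^{k_j}\omega_j$. So Lemma \ref{fine} gives, for these $\bk$,
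\begin{equation}\label{mass}
\|M^{\bk}\Omega\|_1\le B:=e^{C\lambda^3}.
\end{equation}

Next we bound the height of $M^{\bk}\Omega$ for $\bk\in\mathcal C$. Let $h_0=h(\Omega*\rho*\rho)$. By (a), applied with the factor $\gamma_v$,
\[
h(\Omega)\le h_0\le\tfrac d2\log(2\pi e),\qquad h_0-h(\Omega)\le Cd^{9/10}/v.
\]
For $\pi\in\Pi(\bk)$, (a) and (b) now give
\[
h(\pi*\Omega)\ge h(\Omega)+cvd\ge h_0+4\eta d,
\]
where $\eta$ is a small absolute multiple of $v$. By (c), $\pi*\Omega$ is at most $e^{-h_0-3\eta d}$ plus a function of mass $3e^{-\eta^2d/16}$. By Lemma \ref{crude}, $M^{\bk}\Omega\le\Gamma\sum_\pi\pi*\Omega$. Set
\[
\Theta=e^{h_0+\eta d}\le5^d,\qquad F_{\bk}=\min(M^{\bk}\Omega,\ e^{-\eta d}/\Theta).
\]
Since $\Gamma^2\le e^{\eta d}$, we obtain
\begin{equation}\label{flat}
\|M^{\bk}\Omega-F_{\bk}\|_1\le3\Gamma^2e^{-\eta^2d/16},\qquad\Theta\|F_{\bk}\|_2^2\le Be^{-\eta d}.
\end{equation}

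Choose a random lattice of covolume $\Theta$ as in (d). We claim that, if $A$ is a large absolute constant, each of the following events has probability at least $9/10$:
\begin{itemize}
\item[(i)] the functions $E_{\bl}=(\Per(M^{\bl}\Omega)-B)_+$ satisfy $\sum_{\bl\in\mathcal C}\|E_{\bl}\|_{L^1(\T)}\le\Gamma^{-4}$;
\item[(ii)] $\sum\|\Per\pi\|_\infty\le20\Gamma$, where the sum is over all $\pi\in\Pi(\bk)$ with $A-2\le V(\bk)\le A+1$;
\item[(iii)] $\Lambda+2AK=\R^d$.
\end{itemize}
In each case we estimate an expectation. By (\ref{siegel}), (\ref{mass}) and (\ref{flat}), the sum in (i) has expectation at most $\exp(-d^{9/10})$.

For (ii), split $\pi=\pi_1*\pi_2$ so that the squared radii of each part add up to at least $A/2-2$. This is possible because $w_j\le1$. By (b) and (c), $\|\pi_i\|_2^2\le(C/A)^{d/2}\le1/\Theta$. Hence, by (\ref{siegel}),
\[
\E\|\Per\pi\|_\infty\le\E\big(\|\Per\pi_1\|_{L^2(\T)}\|\Per\pi_2\|_{L^2(\T)}\big)\le2.
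\]

For (iii), (b) gives $\Theta\|\mu_A\|_2^2\le2^{-d}$. So, with the required probability, $\Per\mu_A>0$ on more than half of $\T$. Then $\Lambda+AK$ meets each of its translates, which implies (iii).

Fix a lattice satisfying (i)--(iii), and let $S=\rho*\Per\Omega$. Then $M^{\bk}S\le\rho*\Per(M^{\bk}\Omega)$, so (\ref{mass}) proves part 1 when $V(\bk)<v$. When $V(\bk)\ge v$, we have
\begin{equation}\label{cut}
M^{\bk}S\le B+\sum_{\bl\in\mathcal C,\ \bl\le\bk}E_{\bl}*M^{\bk-\bl}\rho .
\end{equation}
Indeed, for $\bk\in\mathcal C$ this is the definition of $E_{\bk}$. Otherwise every predecessor satisfies $V(\bk-e_j)\ge v$, and (\ref{cut}) follows by induction.

By Lemma \ref{crude} and (i), the sum in (\ref{cut}) has mean at most $\Gamma^{-2}$ if $V(\bk)\le A+1$. If also $V(\bk)\ge A$, then $V(\bk-\bl)\ge A-2$. Since
\[
\|E_{\bl}*\pi*\rho\|_\infty\le\|E_{\bl}\|_{L^1(\T)}\|\Per\pi\|_\infty,
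\]
(ii) shows that the sum is then at most $20\Gamma^{-2}$ everywhere. This proves parts 1 and 2.

Finally, by Jensen's inequality, every $u\ge0$ of mean one satisfies
\begin{equation}\label{jensen}
\log\|u\|_{L^p(\T)}\ge\frac1{p'}\int_\T u\log u .
\end{equation}
Take $u=\rho*S=\Per\phi$, where $\phi=\Omega*\rho*\rho$. Since $u\ge\Theta\phi$, the last integral equals $\int_{\R^d}\phi\log u\ge\log\Theta-h_0=\eta d$. This is part 3.
\end{proof}

For cubes, the iterates $M^n$ of a single bump gain mass quickly. We write $\sigma(r)=(\sin r)/r$, and in the next lemma only we drop the normalization of $K$.

\begin{lemma}\label{growth}
Let $K=[-1,1]^d$. There is an $R\le e^{Cd/\lambda}$ such that $M^{d+1}\mu_1\ge\frac16d^{d/10}\mu_R$.
\end{lemma}

\begin{proof}
Let $m=\lfloor\lambda/100\rfloor$, $n=\lceil d^{1/10}\rceil$ and
\[
\mathcal R_k=\{e^{(k+i/(2n))/m}:0\le i<n\},\qquad\psi_r(x)=\frac1d\sum_{i=1}^d\cos(\pi x_i/r).
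\]
Fix $r_0=1$ and $r_k\in\mathcal R_k$ for $1\le k\le d$. Let $X_k=\sum_{j=0}^kr_jU_j$, with independent $U_j$ uniform on $K$. For $r\in\mathcal R_k$,
\[
\E\psi_r(X_k)=\prod_{j=0}^k\sigma(\pi r_j/r).
\]
This is zero if $r=r_k$. Otherwise, since $\sigma(\pi t)\ge1-t$ on $[0,1]$, its absolute value is at least
\[
\frac c{mn}\prod_{l\ge1}(1-e^{-l/(2m)})\ge\frac{c\,e^{-4m}}{mn}\ge2d^{-1/4}.
\]
Let $E_{k,r}$ be the set of $x$ for which $r$ is the only element of $\mathcal R_k$ with $|\psi_r(x)|<d^{-1/4}$. The coordinates of $X_k$ are independent. By Hoeffding's inequality, the probability that $X_k\in E_{k,r_k}$ for all $1\le k\le d$ is at least $1-2dne^{-\sqrt d/2}\ge1/2$.

Define $F_0=\mu_1$ and $F_k=\sum_{r\in\mathcal R_k}\chi_{E_{k,r}}\,(\mu_r*F_{k-1})$. The sets in this sum are disjoint, so $F_k\le MF_{k-1}$. Adding over all sequences of radii gives $\int F_d\ge n^d/2$. Moreover, $F_d$ is supported in $sK$, where $s=(d+1)e^{(d+1)/m}$. By (\ref{dom}), $MF_d\ge\frac16n^d\mu_{ds}$, and we take $R=ds$.
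\end{proof}

In the rest of this section $d\ge3$ is arbitrary, and constants may depend on $K$ and on the exponents. Let $Q=(-1/2,1/2)^d$.

\begin{definition}
A \emph{supersolution} is a nonnegative $F\in L^1(2Q)$ such that, for each $r>0$, we have $\mu_r*F(x)\le F(x)$ for a.e.\ $x$ with $x+rK\subset2Q$.
\end{definition}

As in \cite{Ko,Zb}, we use that such functions are superharmonic, and we test the averages on the Newtonian kernel.

\begin{lemma}\label{integ}
There is an $\alpha\in[0,1)$, positive unless $K$ is a ball, such that all supersolutions satisfy
\begin{equation}\label{harnack}
\|F\|_{L^q(Q)}\le C\|F\|_{L^1(2Q)}\quad\text{for }1<q<\frac{d-\alpha}{d-\alpha-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the Newtonian kernel and $k=G-\mu_1*G$, which is $C^1$ away from $0$. We first show, by Kuran's argument \cite{Ku}, that $k\ge0$ forces $K$ to be a ball. The mean of $k$ on large spheres is zero. So if $k\ge0$, then $k$ vanishes near infinity, and by analyticity everywhere outside $K$. Let $z\in\partial K$ be closest to $0$ and $B=B(0,|z|)$. Then $k(z)=0$ and $\nabla k(z)=0$, and the same holds with $B$ in place of $K$. The function
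\[
P(y)=\frac{|y|^2-|z|^2}{|y-z|^d}
\]
is a linear combination of $G(z-y)$ and $z\cdot\nabla G(z-y)$. Hence its mean on both $K$ and $B$ is $P(0)<0$. As $P\ge0$ on $K\setminus B$, this set is null.

Now let $\|F\|_{L^1(2Q)}=1$. For test functions, $(\phi-\mu_r*\phi)/r^2\to-\Delta\phi/2$ as $r\to0$, so $-\Delta F\ge0$. Fix a nonnegative $\zeta\in C_c^\infty(2Q)$ equal to $1$ on $\frac32Q$. The measure $\nu=-\zeta\Delta F$ has mass at most $C$, and $F\le G*\nu+C$ on $Q$. We claim that
\begin{equation}\label{frost}
\nu(B(z,r))\le Cr^\alpha\quad\text{for }z\in Q,\ r>0.
\end{equation}
For a ball we take $\alpha=0$. Otherwise $k$ is negative somewhere, so there is a nonnegative $\phi\in C_c^\infty$ such that $\Psi=k*\phi\le-c$ on some ball $B(0,\delta)$. Note that
\[
-\Delta\Psi=\phi-\mu_1*\phi,\qquad|\Psi(x)|\le\frac C{1+|x|},\qquad|\nabla\Psi(x)|\le\frac C{(1+|x|)^2}.
\]
Let $\Psi_r$ and $\phi_r$ be the compositions of $\Psi$ and $\phi$ with $y\mapsto(y-z)/r$. For small $r$,
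\[
\int\Psi_r\,d\nu=-\int F\Delta(\zeta\Psi_r)\ge r^{-2}\int\phi_r\,(F-\mu_r*F)-Cr\ge-Cr.
\]
With $a(r)=\nu(B(z,\delta r))$, this gives $a(r)\le C\sum_{l\ge1}2^{-l}(a(2^lr)-a(r))+Cr$. So, for some $\theta<1$,
\[
a(r)\le\theta\sum_{l\ge1}2^{-l}a(2^lr)+Cr.
\]
Since $a$ is bounded, this extends to all $r>0$. Choose $\alpha\in(0,1)$ with $\theta'=\theta\sum_{l\ge1}2^{l(\alpha-1)}<1$. For each $s>0$, the finite number $\Sigma=\sup_{r\ge s}r^{-\alpha}a(r)$ then satisfies $\Sigma\le\theta'\Sigma+C$. This proves (\ref{frost}).

Interpolating between $L^1$ and $L^\infty$, we get $\|\chi_{B(0,r)}*\nu\|_{L^q(Q)}\le Cr^{d/q+\alpha/q'}$. A dyadic decomposition of $G$ yields
\[
\|G*\nu\|_{L^q(Q)}\le C\sum_{j\ge0}2^{j((d-\alpha)/q'-2)},
\]
which is finite in the stated range.
\end{proof}

We pass from supersolutions to arbitrary functions by the approximation method of Caffarelli and Peral \cite{CP}.

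\begin{lemma}\label{positive}
If the inequality in (\ref{harnack}) holds for some $q>1$ and all supersolutions, then (\ref{lerner}) holds for $1<p<q$.
\end{lemma}

\begin{proof}
We claim that for each $A\ge1$ there is a $\delta>0$ with the following property: if $f\ge0$ and $u=f+(Mf-f)/\delta$, then
\begin{equation}\label{local}
\int_{3Q}u\le1\quad\Longrightarrow\quad\int_Q(f-A)_+\le CA^{1-q},
\end{equation}
with $C$ independent of $A$. Consider any sequence $f_n$ satisfying the hypothesis with $\delta_n\to0$. We have
\[
|f_n-\mu_r*f_n|\le f_n-\mu_r*f_n+2(Mf_n-f_n).
\]
Integration against a smooth cutoff supported in $3Q$ gives $\|f_n-\mu_r*f_n\|_{L^1(2Q)}\le Cr^2+2\delta_n$ for small $r$. For each such $r$, the sequence $\mu_r*f_n$ is precompact in $L^1(2Q)$. Hence so is $f_n$. Every limit $F$ is a supersolution of mass at most $1$, and so
\[
\int_Q(F-A)_+\le A^{1-q}\int_QF^q\le CA^{1-q}.
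\]
This proves the claim, with a larger $C$.

Let $0\le f\in L^p$ and $t>0$. Almost every point of $\{f>t\}$ is the center of a cube $Q'$ with $\int_{3Q'}u=t|Q'|$. These cubes have bounded size, since $u\in L^p$. They lie in $\{M^*u\ge3^{-d}t\}$, where $M^*$ is the uncentered maximal operator over cubes. We select a cover of bounded overlap by Besicovitch's theorem, and apply (\ref{local}), rescaled, on each cube. Thus
\[
\int(f-At)_+\le CA^{1-q}\,t\,|\{M^*u\ge3^{-d}t\}|.
\]
Multiplying by $t^{p-2}$ and integrating, we obtain $\|f\|_p^p\le CA^{p-q}\|u\|_p^p$. Fix $A$ so large that this implies $\|u\|_p\ge2\|f\|_p$. Then $\|Mf-f\|_p\ge\delta\|f\|_p$. As in \cite{IZ}, we conclude that
\[
\|Mf\|_p^p\ge\|f\|_p^p+\|Mf-f\|_p^p\ge(1+\delta^p)\|f\|_p^p.\qedhere
\]
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Lemmas \ref{integ} and \ref{positive},
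\[
p_0(K)\ge\frac{d-\alpha}{d-\alpha-2}\ge\frac d{d-2}.
\]
The last inequality is strict unless the normalized body is a ball, that is, unless $K$ is an ellipsoid. For an ellipsoid, $p_0(K)\le q_0(K)=d/(d-2)$ by \cite{Ko}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound for $p_0$ is in Theorem \ref{rigid}. For the rest, we construct a block to which Lemma \ref{glue} applies. With $A$, $\Lambda$ and $S$ as in Lemma \ref{source}, let
\[
g=\rho*\sum_{V(\bk)<A}e^{V(\bk)}M^{\bk}S .
\]
This function is periodic and $d$-regular, and $g\ge\rho*S$. Let $j\in J$ and $2^j\le r\le2^{j+1}$. Then $\mu_r*M^{\bk}S\le M^{\bk+e_j}S$. The vectors $\bk+e_j$ either occur again in the sum or are covered by part 2 of Lemma \ref{source}. Using also part 1, we find $B_1=e^{C\lambda^3}$ such that
\begin{equation}\label{middle}
\mu_r*g\le e^{-w_j}g+B_1\le(1-w_j/2)g+B_1,\qquad\int_\T g\le B_1.
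\end{equation}
This covers all radii in $[r_0,d^2]$, where $r_0=2^{\min J}\in[d^{-5},2d^{-5}]$.

For $r\le r_0$, Taylor's formula and the symmetry of $K$ give
\[
|\mu_r*g-g-\tfrac12r^2\Delta g|\le(2d^2r)^4g.
\]
Comparing the radii $r$ and $r_0$ and using (\ref{middle}), we get
\begin{equation}\label{small}
\mu_r*g-g\le\frac{r^2}{r_0^2}\big(\mu_{r_0}*g-g+32d^8r_0^4\,g\big)\le-\frac{r^2}4g+d^{10}r^2B_1.
\end{equation}

For $r\ge d^2$, apply (\ref{dom}) with $\nu$ uniform on a fundamental domain contained in $2AK$. This gives
\begin{equation}\label{large}
\mu_r*g\le e\int_\T g\le eB_1.
\end{equation}

Put $R=4d^2$ and $B_2=16d^{14}B_1$. By (\ref{middle}), (\ref{small}) and (\ref{large}),
\[
\mu_r*g\le(1-\beta(r/R))\,g+\beta(r/R)B_2\quad\text{for all }r>0.
\]
Thus $\tilde g=g(R\,\cdot)/B_2$ is a $4d^3$-block. If $p\ge1+\lambda^{12}/d$, then $d/p'\ge\lambda^{12}/2$. By part 3 of Lemma \ref{source},
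\[
\log\|\tilde g\|_{L^p(\T)}\ge c\lambda^4-C\lambda^3\ge9\log(4d^3).
\]
Lemma \ref{glue} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
For the first assertion, we normalize the cube as $[-\sqrt3,\sqrt3]^d$. For $|a|\le1/2$, the Riesz product
\[
R_a(x)=\prod_{i=1}^d\big(1+a\cos(x_i/\sqrt3)\big)
\]
is $d$-regular and satisfies $\mu_r*R_a=R_{\sigma(r)a}$. Let
\[
g=\int_{1/d\le|a|\le1/2}R_a\,\frac{da}{a^2}.
\]
In the integral for $\mu_r*g$, the part where $|\sigma(r)a|>1/d$ is at most $|\sigma(r)|g$, by a change of variable. This part is empty if $r\ge d/2$. On the other part $R_{\sigma(r)a}\le e$, and the total weight is at most $2d(1-|\sigma(r)|)$. Now $1-|\sigma(r)|\le d^2\beta(r/d)$ for all $r$, and $1-|\sigma(r)|\ge\beta(r/d)$ for $r<d/2$. Hence
\[
\mu_r*g\le(1-\beta(r/d))\,g+6d^3\beta(r/d),
\]
so $\tilde g=g(d\,\cdot)/(6d^3)$ is a $d^2$-block.

For $1/2-1/d\le a\le1/2$ we have $R_a\ge(1-2/d)^dR_{1/2}$. Therefore $g\ge cR_{1/2}/d$, and (\ref{jensen}) gives $\|\tilde g\|_{L^p(\T)}\ge cd^{-4}e^{cd/p'}$. This exceeds $d^{18}$ when $p\ge1+C\lambda/d$, and Lemma \ref{glue} applies.

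For the second assertion, let $f=Mf$ be nonzero. Then $f\ge a\mu_1$ for some $a>0$. Iterating Lemma \ref{growth} and rescaling, we get for every $n$
\[
\|f\|_p\ge a\Big(\tfrac16\,d^{d/10}R^{-d/p'}\Big)^n\|\mu_1\|_p .
\]
Since $\log R\le Cd/\lambda$, the base is larger than $1$ when $p\le1+c\lambda^2/d$. For these exponents, $f\notin L^p$.
\end{proof}

\end{document}
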